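\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\pagestyle{plain}
\setlength{\baselineskip}{15pt}
\title{A short proof that regular graphs are universally 3-edge-weightable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng proved that for real numbers $0<d_1<d_2$, the edges of every regular graph of degree at least $3$ can be weighted with $-d_1$, $0$ and $d_2$ so that adjacent vertices receive different sums. Together with the 1-2-3 theorem, this shows that any three distinct weights suffice for a nice regular graph. We give a short, self-contained proof of Deng's theorem. It uses only that the minimum degree is at least $3$, and a brief additional argument extends the theorem to all nice graphs.
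\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and undefined terms follow \cite{Bondy}. A graph is \emph{nice} if none of its components is $K_2$. Given $Q\subset\mathbb{R}$, a \emph{$Q$-edge weighting} of $G=(V,E)$ is a function $w:E\to Q$. It gives each vertex $v$ the \emph{weighted degree} $d_w(v)=\sum_{e\ni v}w(e)$. A \emph{conflict} is an edge whose ends have the same weighted degree, and a weighting without conflicts is \emph{proper}. A graph is \emph{universally $3$-edge-weightable} if it has a proper $Q$-edge weighting whenever $|Q|=3$.

Karo\'nski, {\L}uczak and Thomason \cite{KLT} conjectured that the weights $1,2,3$ suffice for every nice graph. After a series of results with more weights \cite{ADMRT,ADR,WangYu,KKP,Keusch4}, Keusch \cite{Keusch} proved the conjecture: every nice graph has a proper $\{1,2,3\}$-edge weighting. The list version \cite{BGN}, in which each edge has its own three weights, is still open, although lists of size five are enough \cite{Zhu}.

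Between these two statements lies the conjecture of Deng and Qiu \cite{DQ2} that every nice graph is universally $3$-edge-weightable. Madarasi and Szeidemann \cite{MS} confirmed it for bipartite graphs, and Deng \cite{Deng} for regular graphs. The main theorem of \cite{Deng} is the regular case of the following statement.

\begin{thm}\label{thm1}
Let $d_1,d_2$ be real numbers with $0<d_1<d_2$. Every graph of minimum degree at least $3$ has a proper $\{-d_1,0,d_2\}$-edge weighting.
\end{thm}

As in \cite{Deng}, Keusch's theorem supplies the triples that are arithmetic progressions. We use it nowhere else.

\begin{corollary}[Deng \cite{Deng}]\label{cor}
For $k\ge2$, all $k$-regular graphs are universally $3$-edge-weightable.
\end{corollary}

\begin{proof}
Let $Q=\{a,b,c\}$ with $a<b<c$. If $k=2$, an edge is a conflict exactly when the two edges adjacent to it have equal weights. Each edge must therefore differ from at most two others, and we can choose the weights greedily.

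Let $k\ge3$. On a regular graph, applying a map $t\mapsto\lambda t+\mu$ with $\lambda\ne0$ to all weights preserves properness. The set $Q$ is the image under such a map of $\{-(b-a),0,c-b\}$, and also of $\{-(c-b),0,b-a\}$. If $b-a\ne c-b$, Theorem~\ref{thm1} applies to one of these two sets. Otherwise $Q$ is such an image of $\{1,2,3\}$, and Keusch's theorem applies.
\end{proof}

The proof in \cite{Deng} splits the graph into layers of maximum independent sets and weights them one by one through an induction with matchings. This leaves vertices of weighted degree $0$ in the second layer. They are repaired with a further matching, which needs regularity, and a case analysis on their number of neighbors in the first layer.

We replace the induction by one count, which verifies a classical factor criterion. We also reserve certain edges in advance, so that every vertex with a neighbor outside the first layer gets a positive weighted degree. This makes the repair unnecessary.

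Several ingredients come from earlier work. We keep Deng's plan of holding the weighted degrees on an independent set below $d_2-d_1$, and our Phase~2 is a shortened form of the argument for \cite[Lemma~3]{Deng}. An independent set is also used to adjust sums in \cite{Przybylo,Keusch}. The coloring in Lemma~\ref{lemma2}, and its comparison with a greedily chosen independent set, are adapted from Deng and Qiu \cite{DQ2}. If $H$ were allowed isolated vertices, that lemma would follow from their results on total weightings \cite{DQ1,DQ2}. Factor criteria were applied to edge weightings already in \cite{ADR}.

Section~2 contains the proof of Theorem~\ref{thm1}, and Section~3 extends it to all nice graphs.

\section{Proof of Theorem \ref{thm1}}

We need two lemmas. The first is a special case of Lov\'asz's factor theorem \cite{Lovasz}, in the form given by Heinrich, Hell, Kirkpatrick and Liu \cite{HHKL}. We include the standard proof for completeness.

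\begin{lemma}\label{lemma1}
Let $F$ be a graph and let $f:V(F)\to\{0,1,2,\ldots\}$. Suppose that
\[
\sum_{v\in A}\bigl(f(v)-1-d_{F-B}(v)\bigr)\le\sum_{v\in B}f(v)
\]
for all disjoint $A,B\subseteq V(F)$. Then $F$ has a spanning subgraph $D$ with $d_D(v)\in\{f(v)-1,f(v)\}$ for every $v$.
\end{lemma}

\begin{proof}
Among the spanning subgraphs with $d_D\le f$, choose $D$ to minimize $\sum_v\max\{0,f(v)-1-d_D(v)\}$. Suppose that $d_D(r)\le f(r)-2$ for some $r$. Consider the trails from $r$ whose edges lie alternately outside and inside $D$, starting outside. Let $A$ and $B$ be the sets of last vertices of those of even and odd length, respectively, so that $r\in A$.

Switching the edges of such a trail into or out of $D$ adds $1$ to the degree of $r$. It also adds $1$ or $-1$ to the degree of the last vertex, according as the length is odd or even, and changes no other degree. By minimality, $d_D=f$ on $B$ and $d_D\le f-1$ on $A$. So $A$ and $B$ are disjoint, and every edge of such a trail joins $A$ to $B$.

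Fix an even trail ending at $v\in A$. Each edge at $v$ outside $D$ lies on this trail or extends it, so its other end is in $B$. Likewise, each edge of $D$ with one end in $B$ has its other end in $A$. Since $r\in A$, we get
\[
\sum_{v\in A}(f(v)-1)>\sum_{v\in A}d_D(v)=\sum_{v\in A}d_{F-B}(v)+\sum_{v\in B}f(v),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lemma2}
Let $F$ be a graph without isolated vertices. Then $F$ has a proper vertex coloring $\varphi:V(F)\to\{0,1,2,\ldots\}$ and a spanning subgraph $H$ without isolated vertices such that $d_H(v)\in\{\varphi(v),\varphi(v)+1\}$ for every $v$.
\end{lemma}

\begin{proof}
Write $d=d_F$. For $i=\Delta(F),\ldots,1,0$ in turn, consider the independent sets of uncolored vertices of degree at least $i$. Choose one, $C_i$, that maximizes $\sum_{v\in C_i}(d(v)-i)$ and, subject to this, is as large as possible. Give its vertices color $i$. Any vertex of degree at least $i$ that is still uncolored then has a neighbor in $C_i$. As $v$ cannot have a neighbor in each of $C_0,\ldots,C_{d(v)}$, it receives a color $\varphi(v)\le d(v)$.

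Call an edge $uv$ \emph{reserved} if $\varphi(u)=d(v)$ or $\varphi(v)=d(u)$. Let $F'$ be obtained from $F$ by deleting the reserved edges, and put $f=d-\varphi$. It suffices to show that $F'$ and $f$ satisfy the hypothesis of Lemma~\ref{lemma1}. Indeed, if $D\subseteq F'$ is the resulting subgraph, then $H=F-E(D)$ has $d_H(v)\in\{\varphi(v),\varphi(v)+1\}$ for every $v$. Moreover, a vertex $v$ of color $0$ has a neighbor in $C_{d(v)}$, and the reserved edge joining them lies in $H$. So $H$ has no isolated vertex.

Fix disjoint $A,B\subseteq V(F)$. For $v\in A$, let $m(v)$ be the number of neighbors of $v$ in $F'[A]$ whose color is smaller than $\varphi(v)$. For each color $i$, put
\[
A_i=\{v\in A:\ \varphi(v)<i<d(v)-m(v)\ \text{ and }\ N_F(v)\cap C_i\subseteq B\}.
\]
We prove the two inequalities
\begin{equation}\label{eq}
\sum_{v\in A}\bigl(f(v)-1-d_{F'-B}(v)\bigr)\ \le\ \sum_i|A_i|\ \le\ \sum_{v\in B}f(v).
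\end{equation}

For the first, let $v\in A$ belong to exactly $t$ of the sets $A_i$. At least $f(v)-1-m(v)$ integers $i$ satisfy $\varphi(v)<i<d(v)-m(v)$. For all but $t$ of them, $v$ has a neighbor $u\in C_i\setminus B$. The edge $uv$ is not reserved, because $\varphi(u)=i<d(v)$ and $\varphi(v)<i\le d(u)$. Adding the $m(v)$ neighbors of smaller color gives $d_{F'-B}(v)\ge f(v)-1-t$. Now sum over $v\in A$.

For the second, fix $i$. No edge inside $A_i$ is reserved, because $\varphi(u)<i<d(v)$ for all $u,v\in A_i$. Scan $A_i$ from larger to smaller colors, putting a vertex into a set $J$ whenever it has no neighbor already in $J$. Each vertex of $A_i\setminus J$ is then counted by $m(v)$ for some $v\in J$. The set $(C_i\setminus B)\cup J$ is independent in $F$ by the definition of $A_i$, and it was a candidate when $C_i$ was chosen. Hence
\[
|A_i|\le\sum_{v\in J}(1+m(v))\le\sum_{v\in J}(d(v)-i)\le\sum_{v\in C_i\cap B}(d(v)-i)=\sum_{v\in C_i\cap B}f(v).
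\]
Summing over $i$ completes the proof of \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $G=(V,E)$ have minimum degree at least $3$.

\medskip\noindent\textbf{Partition.}
Let $I$ be a maximal independent set, let $X$ be the set of isolated vertices of $G-I$, and put $R=V\setminus(I\cup X)$. Then $G[R]$ has no isolated vertex, and every edge outside $G[R]$ joins $I$ to $R\cup X$.

\medskip\noindent\textbf{Goal.}
The weighting $w$ will be proper once the following hold:
\begin{itemize}
\item[(a)] $G[R]$ contains no conflict, and $d_w(v)\ge d_2-d_1$ for all $v\in R$;
\item[(b)] $d_w(y)<d_2-d_1$ for all $y\in I$;
\item[(c)] each $x\in X$ has $d_w(x)=d_2$, or has $d_w(x)=-3d_1$ and no neighbor of weighted degree $-3d_1$.
\end{itemize}
We start with weight $0$ on all edges.

\medskip\noindent\textbf{Phase 1: The edges at $R$.}
Apply Lemma~\ref{lemma2} to $G[R]$, and give the edges of $H$ weight $d_2$. For each $v\in R$ with $d_H(v)=\varphi(v)+1$, give weight $-d_1$ to one edge from $v$ to $I$. Such an edge exists because $I$ is maximal. Every $v\in R$ now satisfies
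\[
d_w(v)\in\{\varphi(v)d_2,\ \varphi(v)d_2+(d_2-d_1)\}.
\]
Thus $\lfloor d_w(v)/d_2\rfloor=\varphi(v)$, and $G[R]$ contains no conflict. Also $d_w(v)\ge d_2-d_1$, since $d_H(v)\ge1$. This gives (a). Condition (b) holds because no edge at $I$ has positive weight.

\medskip\noindent\textbf{Phase 2: The edges at $X$.}
Treat the vertices $x\in X$ one at a time. If some neighbor $y$ of $x$ currently has $d_w(y)\in\{-2d_1,-3d_1\}$, give $xy$ weight $d_2$. Then $d_w(x)=d_2$ and $-3d_1<d_w(y)<d_2-d_1$. Otherwise, give weight $-d_1$ to three edges at $x$. Then $d_w(x)=-3d_1$, and no neighbor of $x$ has this weighted degree.

Both kinds of step preserve (a) and (b), and neither changes the weighted degree of a vertex of $I$ to $-3d_1$. So the condition in (c) holds for $x$ from its own step onward, and the final weighting is proper.
\end{proof}

\section{Concluding Remarks}

The minimum degree was used only to find three edges at a vertex of $X$. Vertices of smaller degree can be handled afterwards, which gives a new case of the conjecture of Deng and Qiu.

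\begin{thm}\label{thm3}
For $0<d_1<d_2$, every nice graph has a proper $\{-d_1,0,d_2\}$-edge weighting.
\end{thm}

\begin{proof}
Choose $I$ greedily in order of nondecreasing degree, so that every $v\notin I$ has a neighbor in $I$ of degree at most $d_G(v)$. Define $X$ and $R$ as before, and let $X'=\{x\in X:d_G(x)\le2\}$. Run Phase~1, and run Phase~2 on $X\setminus X'$. Every conflict is now incident with $X'$.

Call an edge \emph{thin} if both its ends have degree at most $2$. As $G$ is nice, each $x\in X'$ has exactly two neighbors $y_x,z_x\in I$, which we name so that $xy_x$ is thin. Go through the $x\in X'$ with $d_G(z_x)\ge3$. If $xy_x$ is a conflict, remove it by changing the weight of $xz_x$ from $0$ to $d_2$ when $d_w(z_x)=-2d_1$, and to $-d_1$ otherwise. This keeps $d_w(z_x)$ below $d_2-d_1$ and does not move it to $-3d_1$, so all conflicts are still incident with $X'$. Later steps of this kind change neither $d_w(x)$ nor $d_w(y_x)$. At the end, $xy_x$ can be a conflict only if $xz_x$ is thin. Hence every conflict is adjacent to a thin edge.

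While a conflict remains, take a thin edge $e$ adjacent to it. Changing $w(e)$ can create or remove conflicts only on the edges adjacent to $e$. There are at most two of these, and each is a conflict for at most one value of $w(e)$. One of the three weights therefore makes all of them non-conflicts. The set of conflicts shrinks at each step, so we reach a proper weighting.
\end{proof}

\noindent\textbf{Future work.} Two questions remain.
\begin{itemize}
\item Our proof needs $d_2-d_1>0$ to separate $R$ from $I$. Can it be adapted to $d_1=d_2$? This would make Corollary~\ref{cor} independent of Keusch's theorem.
\item On an irregular graph, translating the weights need not preserve properness, so Theorem~\ref{thm3} does not cover triples whose middle element is nonzero. Can the method be extended to them?
\end{itemize}

\end{document}
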